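\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\ii}{{\rm i}}

\begin{document}
\title{Modular synchronization from random phases in a Kuramoto model with a background gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gauge Kuramoto model of Oh {\it et al.} was found numerically to synchronize the modules of a network separately. Its gauge costs $\mathcal O(NL)$ operations for $N$ vertices and $L$ edges. We move the gauge from the edges to a uniform background and let the response of each oscillator saturate. On the planted partition network with any fixed number of modules, any fixed contrast $\lambda$ and any diverging mean degree, we prove that uniformly random phases develop modular synchronization abruptly, at time $(1+o(1))\lambda^{-1}\ln N$. We also obtain the limiting phase similarity. For three modules, the steady state of a single run places every vertex correctly down to the information-theoretic threshold, which was known for phase oscillators only with two modules. For any number of modules, the phase similarity followed by standard voting reaches this threshold in $\mathcal O(L)$ operations, with no knowledge of the parameters.
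\end{abstract}
\maketitle

Oscillators on a modular network can lock together within each module while the network as a whole stays incoherent. Such a state displays the modules. Oh {\it et al.}~\cite{oh} produced it by inserting into the Kuramoto equation (KE) a phase lag, or gauge, that grows from $0$ to $\pi$ with the betweenness centrality (BC) of an edge. They read the modules off the phase similarity in time $\mathcal O(NL)$. Their evidence is numerical, and it leaves open when the modular state is reached, how long this takes, and how weak the modules may be.

In this Letter we answer these questions for a gauge KE that needs no BC,
\begin{equation}
\frac{d\phi_i}{dt}=\Omega_i-\frac{J}{\sqrt{1+|h_i|^2/s^2}}\sum_{j=1}^N\Big[a_{ij}\sin(\phi_i-\phi_j)+\frac{\kappa}{N}\sin(\phi_i-\phi_j-\pi)\Big],
\label{model}
\end{equation}
where
\begin{equation}
h_i=\frac1\kappa\sum_j\Big(a_{ij}-\frac\kappa N\Big)e^{\ii\phi_j},\qquad \kappa=\lceil 2L/N\rceil,\qquad s=(\ln\kappa)^{-1/4}.
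\end{equation}
Here $a_{ij}$ is the adjacency matrix, trimmed by deleting the edges at vertices of degree above $\kappa\ln\kappa$. The $\Omega_i$ are independent standard Gaussians, or all zero. The initial phases are independent and uniform. The coupling $J>0$ is fixed, and time is measured in units of $1/(J\kappa)$ from now on. The background, with gauge $\pi$, suppresses global order. The saturating prefactor keeps rare large local fields $h_i$ from amplifying perturbations.

Synchronization was used to find modules in Refs.~\cite{arenas,boccaletti,oh}. Repulsive couplings were added for this purpose by Wu {\it et al.}~\cite{wu}, and Zhou {\it et al.}~\cite{zhou} subtracted a null model from $a_{ij}$, much as we do. The saturation is a soft form of Vicsek alignment~\cite{vicsek}. These studies rest on simulations. The rigorous results closest to ours concern the energy landscape for two modules~\cite{bbv,mabb}. The strongest, by McRae~\cite{mcrae}, shows that every stable state recovers two modules down to the information-theoretic threshold. It gives no convergence time, and its proof uses a ground state with two antipodal phases. We treat any number of modules and follow the trajectory itself. The difficulty is that direct comparison with a mean-field system~\cite{dgl} holds for times logarithmic in the degree, whereas leaving incoherence takes a time logarithmic in $N$. The initial modular signal, of size $N^{-1/2}$, is far below the noise that each oscillator feels.

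We use the large-$N$ form of the {\it ad hoc} network of Refs.~\cite{gn,oh}. The vertices have independent uniform labels $\sigma_i\in\{1,\dots,M\}$, with $M\ge2$ fixed. Each pair is joined independently with probability $p_{ij}$, equal to $p$ if $\sigma_i=\sigma_j$ and to $q$ otherwise. Put
\begin{equation}
d=\frac NM[p+(M-1)q],\qquad \lambda=\frac{p-q}{p+(M-1)q},\qquad I=\frac NM(\sqrt p-\sqrt q)^2 .
\end{equation}
We fix $\lambda\in(0,1)$ and let $d\to\infty$ with $N$, at any rate. For $d$ proportional to $\ln N$, all labels can be recovered if $I/\ln N$ tends to a limit above one, and by no method if the limit is below one~\cite{abh,as1}. We write whp for ``with probability tending to one.''

The order parameter $\mathcal M_\alpha$ is the modulus of the mean of $z_i=e^{\ii\phi_i}$ over module $\alpha$, and $\mathcal M_{\rm tot}$ is the same over all vertices. Let $t_c$ be the first time at which $N^{-1}\sum_i|h_i|^2$ reaches $s^2$, and let $t_m=t_c+s^{-2}$. Both times can be observed without knowing the labels. The phase similarity is $C_{ij}=\langle 1+\cos[\phi_i(t_m)-\phi_j(t_m)]\rangle/2$. The average is over initial phases and frequencies on a given network, and runs with $t_c=\infty$ count as zero.

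\medskip\noindent{\bf Theorem 1.} {\it (a) Whp $t_c$ and $t_m$ both equal $(1+o(1))\lambda^{-1}\ln N$. Up to time $t_c$ every $\mathcal M_\alpha$ is $o(1)$. At time $t_m$ every $\mathcal M_\alpha$ is $1-o(1)$, and $\mathcal M_{\rm tot}=o(1)$.

(b) Whp there is a set of $o(N)$ vertices outside which, uniformly,}
\begin{equation}
C_{ij}=\begin{cases}1-o(1),&\sigma_i=\sigma_j,\\[2pt] \dfrac{M-2}{2(M-1)}+o(1),&\sigma_i\ne\sigma_j.\end{cases}
\label{sim}
\end{equation}

The condition $d\to\infty$ cannot be dropped, since at bounded $d$ a positive fraction of the vertices is isolated. The proof has three parts. We show that the initial fluctuation grows without changing direction, that it then follows an $M$-component equation, and that this equation leads to the modular state.

We first fix notation. Constants $C$ are independent of $N$. For $N$-vectors let $\|v\|_\mu=(N^{-1}\sum_i|v_i|^\mu)^{1/\mu}$, with the same symbol for operator norms. For $M$-vectors let $|Z|^2=M^{-1}\sum_\alpha|Z_\alpha|^2$, and let $\Pi$ subtract the mean of the components. The edge indicators are pairwise independent, so ${\rm Var}(2L/N)\le2$ and $\kappa-d$ is bounded in probability. It therefore suffices to prove our statements for deterministic integers $\kappa=d+\mathcal O(1)$. Define
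\[
Z_\alpha=\frac MN\sum_{\sigma_i=\alpha}z_i,\quad Y=\Pi Z,\quad H=\lambda Y,\quad E_{ij}=\frac{a_{ij}}\kappa-\frac{p_{ij}}d,\quad S(h)=\frac h{\sqrt{1+|h|^2/s^2}} .
\]
Then $h_i=H_{\sigma_i}+(Ez)_i$. With $\omega_i=\Omega_i/(J\kappa)$, Eq.~(\ref{model}) becomes
\begin{equation}
\dot\phi_i=f_i(\phi,H)\equiv\omega_i+{\rm Im}\big[S\big(H_{\sigma_i}+(Ez)_i\big)\bar z_i\big],\qquad
\dot Z_\alpha=g_\alpha(\phi,H)\equiv\frac MN\sum_{\sigma_i=\alpha}\ii z_if_i .
\label{fg}
\end{equation}
As a map of the plane, $S$ obeys $|S(h)|\le\min(|h|,s)$, $|DS|\le1$ and $|D^2S|\le C/s$. Let module $\alpha$ have $\nu_\alpha N/M$ vertices, and put
\[
\epsilon=C\sqrt{(\ln d)/d},\qquad r=d^{-1/4},\qquad T=2\lambda^{-1}\ln N .
\]
We shall often use $\epsilon=r^2d^{o(1)}$, $1/s=d^{o(1)}$, $N^{-1/2}\le r^2$ and $e^{CsT}=N^{o(1)}$.

\medskip\noindent{\bf Lemma 1.} {\it The following event $\mathcal G$ has probability at least $1-N^{-3}$: all $|\nu_\alpha-1|\le N^{-1/3}$; $\|\Omega\|_2\le2$ and $\|\Omega\|_\infty\le\ln N$; all untrimmed degrees are at most $\max(6d,\ln^2N)$; $\|E\|_2\le\epsilon$ and $\|E\|_1=\|E\|_\infty\le2\ln d$.}

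{\it Proof.} The bounds on sizes, frequencies and degrees are Chernoff bounds, and the bound on $\|E\|_\infty$ follows from the trimming. A given set of $\lceil1/p\rceil$ vertices meets at most $2N$ edges on average. If all its vertices are trimmed, it meets at least $12N$ edges, which has probability at most $2^{-12N}$. There are at most $2^N$ sets, so at most $1/p$ vertices are trimmed, except with exponentially small probability. Le, Levina and Vershynin~\cite{llv} proved the following for independent edges of probability at most $p$. With probability $1-N^{-4}$, deleting the edges at any set of at most $10/p$ vertices leaves an adjacency matrix within $C(\sqrt{Np}+\sqrt{k_{\max}})$ of the original expectation in spectral norm, where $k_{\max}$ is the largest remaining degree. Applied at fixed labels, this gives $\|E\|_2\le\epsilon$. $\square$
\medskip

On $\mathcal G$, Riesz--Thorin interpolation gives $\|E\|_\mu\le s$ for each fixed $\mu\in(1,\infty)$ and large $N$. Hence
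\begin{equation}
\|f(\phi,H)-f(\phi',H')\|_\mu\le2s\|\phi-\phi'\|_\mu+C|H-H'| .
\label{lip}
\end{equation}

Firstly, we follow the escape from incoherence. We expand around the reference flow $\dot\psi=f(\psi,0)$, $\psi(0)=\phi(0)$, which keeps the disorder but has no modular feedback. Subscripts $\phi$ and $H$ will denote derivatives at $(\psi(t),0)$. With $z=e^{\ii\psi}$,
\begin{equation}
(f_\phi v)_i=-{\rm Re}[S((Ez)_i)\bar z_i]\,v_i+{\rm Im}\big[\bar z_i\,DS((Ez)_i)\,(E(\ii zv))_i\big],
\label{fphi}
\end{equation}
where $zv$ is the entrywise product. Thus $\|f_\phi v\|_1\le2\epsilon\|v\|_2$. Also $\|f(\psi,0)\|_2\le2\epsilon$, and so $|g_\phi v|\le C\epsilon\|v\|_2$. These bounds hold at every point $\psi$.

Fix a network and frequencies in $\mathcal G$, and consider
\[
\xi(t)=g(\psi(t),0),\qquad m_{\alpha n}(t)=\frac MN\sum_{\sigma_i=\alpha}e^{\ii n\psi_i(t)}\quad(n\ge1).
\]
Both have mean zero, because a common rotation of the initial phases rotates $\psi(t)$. As functions of the initial phases, they have Euclidean Lipschitz constants $C\epsilon e^{2st}N^{-1/2}$ and $Cne^{2st}N^{-1/2}$. A uniform phase is a Lipschitz function of a Gaussian variable, so Gaussian concentration~\cite{blm} applies. Whp,
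\begin{equation}
\int_0^Te^{-\lambda t/4}|\xi|\,dt\le\frac{\epsilon}{s\sqrt N},\qquad |m_{\alpha n}(t)|\le nN^{-1/3}\quad\text{for all }\alpha,n\text{ and }t\le T .
\label{noise}
\end{equation}
The first bound is Markov's inequality. The second is a union bound over $n\le N$ and a time grid of mesh $1/N$, and it is trivial for $n>N$.

Let $U(t,t')$ be the propagator of $\dot v=f_\phi v$. The linear response of $g$ to $H$ is given by the real-linear maps
\[
K_0(t)=g_H(t),\qquad K(t,t')=g_\phi(t)U(t,t')f_H(t')
\]
of $\mathbb C^M$. On $\mathcal G$ they satisfy
\begin{equation}
(K_0H)_\alpha=\tfrac12(\nu_\alpha H_\alpha-m_{\alpha2}\bar H_\alpha)+\mathcal O(\epsilon|H|/s),\qquad |K(t,t')|\le C\epsilon e^{2s(t-t')} .
\label{Kb}
\end{equation}
These bounds are not enough: acting for a time $\ln N$, a correction of size $\epsilon$ could turn $Y$ in any direction. The next lemma shows that the correction is almost a scalar.

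\medskip\noindent{\bf Lemma 2.} {\it Let $K$ be any of these maps, with $t'\le t\le T$. Then $\mathbb E[1_{\mathcal G}K]$ acts on the range of $\Pi$ as a real scalar. The entries of $1_{\mathcal G}K$ have variance at most $N^{-1+o(1)}$, uniformly in $t,t'$.}

{\it Proof.} The ensemble and $\mathcal G$ are invariant under rotation of the phases, under $(\phi,\Omega)\to(-\phi,-\Omega)$, and under permutations of the labels. The mean therefore commutes with multiplication by $\ii$, with complex conjugation, and with permutations. So it is a real combination of the identity and $\Pi$.

For the variance, attach to vertex $j$ its label, phase and frequency, and the uniform random numbers that decide its edges to vertices $i<j$. These $N$ blocks are independent. Resample block $j$, and suppose both samples lie in $\mathcal G$. Before trimming, only edges at $j$ change. If $6d\ge\ln^2N$ nothing is trimmed, and otherwise at most $2\ln^2N$ other degrees change. The absolute changes of the entries of $E$ thus sum to at most $N^{o(1)}$. By Eq.~(\ref{lip}) with $\mu$ close to one, $\psi$ and $Ee^{\ii\psi}$ change by at most $N^{-1+o(1)}$ in $\|\cdot\|_1$ up to time $T$.

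We have $\|U\|_\mu\le e^{2sT}$ for every fixed $\mu\in(1,\infty)$. The norm $\|\cdot\|_\mu$ is within a factor $N^{1-1/\mu}$ of $\|\cdot\|_1$ and within a factor $N^{1/\mu}$ of $\|\cdot\|_\infty$. Hence $\|U\|_1$ and $\|U\|_\infty$ are at most $N^{o(1)}$. By Eq.~(\ref{fphi}), $f_\phi$ changes by $N^{-1+o(1)}$ as a map from $\|\cdot\|_\infty$ to $\|\cdot\|_1$, and by Duhamel's formula so does $U$. Likewise, $f_H$ is bounded into $\|\cdot\|_\infty$ and changes by $N^{-1+o(1)}$ into $\|\cdot\|_1$. The map $g_\phi$ has norm at most $N^{o(1)}$ on $\|\cdot\|_1$ and changes by $N^{-1+o(1)}$ on $\|\cdot\|_\infty$. Replacing one factor at a time, we see that $K(t,t')$ changes by at most $N^{-1+o(1)}$. The estimate for $f_H$ gives the same for $K_0$.

If either sample is outside $\mathcal G$, which has probability at most $2N^{-3}$, the change of $1_{\mathcal G}K$ is at most $N^{o(1)}$. The Efron--Stein inequality~\cite{blm} now bounds the variance by $N\cdot N^{-2+o(1)}$. $\square$
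\medskip

Let $k_0(t)$ and $k(t,t')$ be $\lambda$ times these scalars. By Eq.~(\ref{Kb}), $k_0=\lambda/2+o(1)$ and $|k|\le C\epsilon e^{2s(t-t')}$. Define the deterministic function $x$ by
\[
\dot x=k_0x+\int_0^tk(t,t')x(t')\,dt',\qquad x(0)=1 .
\]
As long as $\dot x/x\ge\lambda/4$, the integral is $\mathcal O(\epsilon x)$. By continuity, $\dot x/x=\lambda/2+o(1)$ on all of $[0,T]$.

Given the labels, the $\sqrt NZ_\alpha(0)$ are independent and tend to the same circular Gaussian law. The convergence is in total variation, by Prokhorov's local limit theorem, because a sum of two random unit vectors has a density. Hence $u=Y(0)/|Y(0)|$ is within $o(1)$ in total variation of the uniform law on the unit sphere of the range of $\Pi$. Also, whp, $sN^{-1/2}\le|Y(0)|\le|Z(0)|\le N^{-1/2}/s$. Put $b(t)=|Y(0)|x(t)$, define $t_0$ by $b(t_0)=r$, and let $t_1=(2/\lambda)\ln(1/r)$. Then
\begin{equation}
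t_0+t_1=(1+o(1))\lambda^{-1}\ln N .
\label{time}
\end{equation}

\noindent{\bf Lemma 3.} {\it Whp $|Z|$ and $\|\phi-\psi\|_2$ are $\mathcal O(r)$ on $[0,t_0]$, and $|Z(t_0)-ru|\le r^2d^{o(1)}$.}

{\it Proof.} Work on the largest initial part of $[0,t_0]$ on which $|Y|\le2b$. There Eq.~(\ref{lip}) gives $\|\phi-\psi\|_4\le Cb$. The second-order Taylor remainders of $f$ (in $\|\cdot\|_2$) and of $g$ are therefore at most $Cb^2/s$. So $\phi-\psi$ is within $Cb^2/s$ of $\int_0^tUf_HH\,dt'$ in $\|\cdot\|_2$, and
\begin{equation}
\dot Z=\xi+k_0Y+\int_0^tk(t,t')Y(t')\,dt'+\rho,\qquad|\rho|\le C(\chi b+b^2/s).
\label{volt}
\end{equation}
Here $\chi(t)=|K_0-\mathbb E1_{\mathcal G}K_0|+\int_0^t|K-\mathbb E1_{\mathcal G}K|\,dt'$. By Lemma 2 and Markov's inequality, $\int_0^T\chi\,dt\le N^{-1/3}$ whp.

Write $Y=xw$. Projecting Eq.~(\ref{volt}) and using the equation for $x$, we get
\[
x\dot w=\Pi(\xi+\rho)+\int_0^tk(t,t')x(t')[w(t')-w(t)]\,dt' .
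\]
It follows that $|\dot w|\le(|\xi|+|\rho|)/x+C\epsilon\int_0^te^{-\lambda(t-t')/5}|\dot w(t')|\,dt'$. Integrate in $t$ and absorb the last term on the left. With Eq.~(\ref{noise}),
\[
\int|\dot w|\,dt\le2\int\frac{|\xi|+|\rho|}x\,dt\le C|Y(0)|\Big(\frac\epsilon{s^2}+N^{-1/3}+\frac rs\Big)\le|Y(0)|\,rd^{o(1)} .
\]
Thus $|Y|$ never reaches $2b$, and $|Y(t_0)-ru|\le r^2d^{o(1)}$. The remaining component $Z-Y$ is driven by $\xi+\rho$ alone. It is at most $|Z(0)|+x(t_0)\int(|\xi|+|\rho|)x^{-1}dt\le r^2d^{o(1)}$. $\square$
\medskip

Secondly, we reduce the later motion to an equation of Ott--Antonsen type~\cite{oa},
\begin{equation}
\dot\zeta_\alpha=\tfrac12(S_\alpha-\bar S_\alpha\zeta_\alpha^2),\qquad S_\alpha=S(\lambda(\Pi\zeta)_\alpha),\qquad\zeta(0)=ru .
\label{oa}
\end{equation}
Its solution has $|\zeta_\alpha|\le1$, $|\dot\zeta|\le s$ and $|\dot\zeta|\le\frac\lambda2|\zeta|(1+M|\zeta|^2)$. The last inequality integrates to
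\begin{equation}
|\zeta(t)|\le Cre^{\lambda t/2}.
\label{growth}
\end{equation}

\noindent{\bf Lemma 4.} {\it Whp $|Z(t_0+t)-\zeta(t)|\le rd^{o(1)}$ for $0\le t\le t_1+s^{-2}$.}

{\it Proof.} On this interval $e^{Cst}=d^{o(1)}$. Let $G_\alpha$ be the flow, started at $t_0$, of $\dot w=\frac12[S(H_\alpha)-\overline{S(H_\alpha)}w^2]$ with the true field $H$. It is a M\"obius map of the unit disk~\cite{mms}. On the circle it is the motion (\ref{fg}) without $E$ and $\omega$, whose vector field is $s$-Lipschitz. Hence $\Lambda\equiv\max_{|w|=1}|G_\alpha'|\le e^{st}$. By Lemma 3 and Gr\"onwall's inequality, $z$ is within $rd^{o(1)}$ in $\|\cdot\|_2$ of the vector with entries $G_{\sigma_i}(e^{\ii\psi_i(t_0)})$.

The Taylor coefficients $c_n$ of a M\"obius map of the disk satisfy $\sum|c_n|\le3$ and $\sum n|c_n|=\Lambda$. By Eq.~(\ref{noise}), the module averages of $G_\alpha$ and $G_\alpha^2$ over the points $e^{\ii\psi_i(t_0)}$ are therefore $G_\alpha(0)$ and $G_\alpha(0)^2$, up to $C\Lambda N^{-1/3}$. So the module average of $z_i^2$ is $Z_\alpha^2$, up to $rd^{o(1)}$. Now
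\[
\dot z_i=\ii\omega_iz_i+\tfrac12\big[S(h_i)-\overline{S(h_i)}z_i^2\big],
\]
and averaging shows that $Z$ solves Eq.~(\ref{oa}) with an error at most $C\epsilon+rd^{o(1)}|Z|$. The difference $D(t)=Z(t_0+t)-\zeta(t)$ obeys
\[
|\dot D|\le(\lambda/2+C|\zeta|^2+Cs)|D|+C\epsilon+rd^{o(1)}|\zeta| .
\]
By Eq.~(\ref{growth}), $\int|\zeta|^2dt\le C+s^{-2}=o(\ln d)$. Gr\"onwall's inequality and Lemma 3 give $|D|\le r^2d^{o(1)}e^{\lambda t/2}\le rd^{o(1)}$. $\square$
\medskip

Thirdly, we show that Eq.~(\ref{oa}) avoids its partially ordered and unbalanced equilibria.

\medskip\noindent{\bf Lemma 5.} {\it For almost every $u$, $|\Pi\zeta(t_1)|/s\to\infty$ and $|\Pi\zeta(t_1+s^{-2})|\to1$ as $d\to\infty$.}

{\it Proof.} Let $S_1(y)=y/\sqrt{1+|y|^2}$, applied to each component. On the range of $\Pi$ consider
\begin{equation}
d\eta/d\tau=\Pi S_1(\eta).
\label{red}
\end{equation}
We claim that almost every orbit has $|\eta_\alpha|/\tau\to1$ for all $\alpha$. Put $X=\eta/\tau$ and $\theta=1/\tau$, and let a prime denote $d/d\ln\tau$. Then $X$ is bounded, $\theta'=-\theta$, and $X'=\Pi S_1(\tau X)-X$ is the gradient in $X$ of
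\[
\Phi=M^{-1}\sum_\alpha\big(\sqrt{\theta^2+|X_\alpha|^2}-|X_\alpha|^2/2\big).
\]
Since $\Phi'\ge|X'|^2-\theta$, the integral of $|X'|^2$ over $\ln\tau$ is finite. Every limit point therefore satisfies $X_\alpha=v_\alpha-c$, where $c$ is the mean of the $v_\alpha$, $|v_\alpha|\le1$, and $v_\alpha=X_\alpha/|X_\alpha|$ if $X_\alpha\ne0$.

If $c=0$, each $|X_\alpha|$ is $0$ or $1$. If $c\ne0$, the nonzero components have $v_\alpha=\pm c/|c|$ and $|X_\alpha|=1\mp|c|$. Let there be $n_\pm$ of each sign. Unless $X=0$, averaging gives $|c|=(n_+-n_-)/(n_++n_-)$. The moduli thus lie in a finite set. The limit set is connected, so each $|X_\alpha|$ converges.

We exclude a zero limit by counting volume. The divergence of the vector field (\ref{red}) is $(1-1/M)\sum_\alpha{\rm tr}\,DS_1(\eta_\alpha)$, which is at least $\frac12(1+|\eta_\alpha|^2)^{-1/2}$ for each $\alpha$. Take a bounded set of initial points for which $(1+|\eta_\alpha|^2)^{1/2}\le\tau/(8M)$ at all $\tau\ge n$. If its volume is positive, it grows at least as $\tau^{4M}$. But the set stays in a ball of volume $\mathcal O(\tau^{2M-2})$. So it is null, and so is the union over $n$ and $\alpha$.

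If all limits are nonzero and $c\neq0$, then $0<|c|<1$ and $n_+\ge2$. The orbit converges, modulo a common rotation, to one of finitely many equilibria of the $(X,\theta)$ system, which is smooth there. Choose two components with the plus sign and displace them by $\pm\ii c$. This is an eigenvector with eigenvalue $(1-|c|)^{-1}-1>0$. By the center-stable manifold theorem, such orbits form a null set in $(X,\theta)$, and hence in $\eta$. The claim follows.

The vector field (\ref{red}) is analytic, and its linear part at the origin is the identity. By Poincar\'e's linearization theorem, each unit vector $u$ belongs to exactly one orbit with $e^{-\tau}\eta\to u$ as $\tau\to-\infty$, and a null set of orbits corresponds to a null set of $u$. Fix $u$ outside the exceptional set.

Put $t_2=t_1-(2/\lambda)\ln(\lambda/s)$ and $y(\tau)=(\lambda/s)\zeta(t_2+2\tau/\lambda)$. Then
\[
dy/d\tau=S_1(\Pi y)-(s/\lambda)^2\,\overline{S_1(\Pi y)}\,y^2 ,
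\]
and $y=e^\tau u$ at the initial time, which tends to $-\infty$. By Eq.~(\ref{growth}), $|y|\le Ce^\tau$. Hence $dy/d\tau=\Pi y+\mathcal O(e^{3\tau})$ and $y=e^\tau u+\mathcal O(e^{3\tau})$, uniformly in $d$. By compactness, $y$ converges locally uniformly to the solution of $dy/d\tau=S_1(\Pi y)$ that vanishes at $-\infty$ and has $\Pi y=\eta$. For this solution $S_1(\eta)-X\to0$ as $\tau\to\infty$, so the mean of its components is $o(\tau)$.

Write $V=|\Pi\zeta|^2$. We have shown that, for any $\delta>0$ and all large fixed $\tau$, at time $t_3=t_2+2\tau/\lambda$ and for large $d$,
\begin{equation}
(1-\delta)s\tau/\lambda\le\sqrt V\le\max_\alpha|\zeta_\alpha|\le(1+\delta)s\tau/\lambda .
\label{match}
\end{equation}
From then on let $R$ solve $\dot R=\frac s2(1-R^2)$ with $R(t_3)=\max_\alpha|\zeta_\alpha(t_3)|$. Since $d|\zeta_\alpha|^2/dt={\rm Re}(\bar\zeta_\alpha S_\alpha)(1-|\zeta_\alpha|^2)$, we have $|\zeta_\alpha|\le R$. Consequently $V\le RM^{-1}\sum_\alpha|(\Pi\zeta)_\alpha|$. Using also $|h||S(h)|\ge s|h|-s^2$, we find
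\[
\dot V\ge\frac1M\sum_\alpha|(\Pi\zeta)_\alpha||S_\alpha|(1-|\zeta_\alpha|^2)\ge2\dot R\Big(\frac VR-\frac s\lambda\Big).
\]
The first inequality shows that $V$ never decreases. Since $t_3\le t_1$ and $\tau$ is arbitrary, the first assertion follows. The second inequality shows that $V/R^2-2s/(\lambda R)$ never decreases. Also $R(t_1+s^{-2})\ge\tanh[1/(2s)]\to1$. By Eq.~(\ref{match}),
\[
\liminf V(t_1+s^{-2})\ge\Big(\frac{1-\delta}{1+\delta}\Big)^2-\frac2{(1-\delta)\tau}.
\]
Letting $\tau\to\infty$ and $\delta\to0$ finishes the proof. $\square$
\medskip

{\it Proof of Theorem 1.} We have $\|h\|_2=(1+o(1))\lambda|Y|+\mathcal O(\epsilon)$. Lemmas 3--5 and Eq.~(\ref{growth}) give $t_1-C\ln(1/s)\le t_c-t_0\le t_1$ whp, and Eq.~(\ref{time}) gives the stated times. Since $|\zeta|\le Cs$ up to $t_2$ and $|\dot\zeta|\le s$, we have $|Z|\le Cs\ln(1/s)=o(1)$ up to $t_c$. The same speed bound gives $Z(t_m)=\Theta+o(1)$, where $\Theta=\zeta(t_1+s^{-2})$. By Lemma 5, $|\Theta_\alpha|\to1$ and $\sum_\alpha\Theta_\alpha\to0$ in probability. This proves (a).

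It follows that $N^{-1}\sum_i|z_i(t_m)-\Theta_{\sigma_i}|^2\to0$ in mean. By Markov's inequality, whp $\langle|z_i(t_m)-\Theta_{\sigma_i}|^2\rangle=o(1)$ outside $o(N)$ vertices. The map $u\mapsto\Theta$ commutes with permutations, and $u$ is asymptotically uniform on the given network. So $\langle{\rm Re}\,\Theta_\alpha\bar\Theta_\beta\rangle$ has the same value for all $\alpha\ne\beta$, up to $o(1)$. Expanding $\langle|\sum_\alpha\Theta_\alpha|^2\rangle=o(1)$ shows that this value is $-1/(M-1)$, which gives Eq.~(\ref{sim}). $\square$
\medskip

We next turn to the stability of the modular state and to the individual oscillators.

\medskip\noindent{\bf Theorem 2.} {\it Let all $\Omega_i=0$. The following hold whp.

(a) $\mathcal M_\alpha=1-o(1)$ and $\mathcal M_{\rm tot}=o(1)$ uniformly for $t\ge t_m$, and the phases converge to a steady state.

(b) If $d/\ln N\to\infty$, then $\max_i|z_i-Z_{\sigma_i}|=o(1)$ in the steady state.

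(c) If $M\le3$ and $\liminf I/\ln N>1$, then in the steady state every phase is strictly closer to the mean phase of its own module than to that of any other module.}
\medskip

The case $M=2$ of (c) is essentially the result of Ref.~\cite{mcrae}.

{\it Proof.} Equation~(\ref{model}) is now gradient ascent, in an analytic metric, of
\[
N^{-1}\sum_i\bar z_ih_i=\lambda|\Pi Z|^2+\mathcal O(\epsilon).
\]
Hence $|\Pi Z|$ stays at $1-o(1)$ after $t_m$, and the trajectory converges by {\L}ojasiewicz's theorem. This gives (a). By the center-stable manifold theorem, the Hessian at the limit is almost surely negative semidefinite. Stationarity makes $h_i\bar z_i$ real, and the diagonal of the Hessian gives $h_i\bar z_i\ge-1/N$. So for each $i$,
\begin{equation}
z_i=h_i/|h_i|\quad\text{or}\quad|h_i|\le1/N .
\label{align}
\end{equation}

In (b) and (c) we have $d\ge\ln N$, so whp all degrees are at most $6d$ and nothing is trimmed. We use the untrimmed matrix and condition on the labels. Fix a small $\gamma\in(0,\lambda/4)$ and let $Q(h)=h/\max(|h|,\gamma)$. For any $H$ with all $|H_\alpha|\le2$, the map $w_i\mapsto Q(H_{\sigma_i}+(Ew)_i)$ is a contraction in $\|\cdot\|_2$. Its fixed point $\hat z$ is within $\epsilon/\gamma$ of $z^0_i=Q(H_{\sigma_i})$. We claim that whp
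\begin{equation}
\sup_H\|E(\hat z-z^0)\|_\infty=o(1).
\label{loo}
\end{equation}

To see this we leave one vertex out, as in Ref.~\cite{zb}. Set row and column $i$ of $E$ to zero, and let $\hat z^{(i)}$ be the resulting fixed point, or $z^0$ if the resulting matrix has norm above $\epsilon$. It is independent of the edges at $i$. On $\mathcal G$, its Euclidean distance $\ell$ from $\hat z$ obeys $\ell\le2+\epsilon(\ell+1)/\gamma$, so $\ell\le3$. Therefore
\[
|(E(\hat z-z^0))_i|\le C\epsilon+\kappa^{-1}\sum_ja_{ij}|\hat z^{(i)}_j-z^0_j| .
\]
Given $\hat z^{(i)}$, the sum has independent terms in $[0,2]$ and mean $\mathcal O(\epsilon d)$. For fixed $\delta>0$ it exceeds $\delta d$ with probability at most $(C\epsilon/\delta)^{\delta d/2}$, which is below every power of $1/N$. Take a union bound over $i$ and a net of mesh $1/N$ in $H$. Between net points, $\hat z$ and $z^0$ move by $\mathcal O(N^{-1/2})$ in Euclidean norm. This proves Eq.~(\ref{loo}).

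Now take for $H$ its steady-state value, which is $\lambda Z+o(1)$ by (a). Let $n_{i\beta}$ count the neighbors of $i$ in module $\beta$. Equation~(\ref{loo}) gives, uniformly in $i$,
\begin{equation}
\hat h_i\equiv H_{\sigma_i}+(E\hat z)_i=\kappa^{-1}\sum_\beta n_{i\beta}Z_\beta+o(1).
\label{field}
\end{equation}
Suppose all $|\hat h_i|\ge2\gamma$. In either case of Eq.~(\ref{align}), $|z_i-\hat z_i|\le(2/\gamma)|h_i-\hat h_i|$. Hence $\|z-\hat z\|_2\le(2\epsilon/\gamma)\|z-\hat z\|_2$, and $z_i=\hat h_i/|\hat h_i|$ for every $i$.

In (b), all $n_{i\beta}$ are within $o(d)$ of their means. So $\hat h_i=\lambda Z_{\sigma_i}+o(1)$, which proves the statement. In (c), the exponential moment at $e^\vartheta=\sqrt{p/q}$ gives, for $\beta\ne\sigma_i$,
\begin{equation}
{\rm Prob}(n_{i\sigma_i}-n_{i\beta}\le6\gamma d)\le\exp[6\vartheta\gamma d-(1-o(1))I].
\label{chern}
\end{equation}
As $I/d$ is constant, this is $o(1/N)$ for small $\gamma$. For $M\le3$, part (a) forces ${\rm Re}\,Z_\alpha\bar Z_\beta=-1/(M-1)+o(1)$ whenever $\alpha\ne\beta$. Equation~(\ref{field}) then yields
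\[
{\rm Re}[\hat h_i(\bar Z_{\sigma_i}-\bar Z_\beta)]=\frac M{M-1}\,\frac{n_{i\sigma_i}-n_{i\beta}}\kappa+o(1)\ge6\gamma
\]
for all $i$ and $\beta\ne\sigma_i$. This implies both $|\hat h_i|\ge2\gamma$ and (c). $\square$
\medskip

To identify the modules for general, unknown $M$, we combine Theorem 1 with the known devices of sample splitting and neighbor voting~\cite{abh,mns}. A vote from a labeled set gives a vertex the most frequent label among its neighbors in that set. The steps are as follows.
\begin{itemize}
\item[$i)$] Take three disjoint random vertex sets $A_0,A_1,A_2$ of size $\lceil N\kappa^{-3/4}\rceil$, and call the rest $B$. Let $\kappa_0$ be the value of $\kappa$ for the subnetwork induced on $A_0$, and let $n_0=\lceil\ln\kappa_0\rceil$.
\item[$ii)$] On that subnetwork, integrate Eq.~(\ref{model}) with $\Omega=0$ by Euler steps of size $\Delta=1/\kappa_0$, up to time $\min(t_m,n_0\ln N)$. Do so for $n_0$ independent sets of initial phases.
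\item[$iii)$] Draw $n_0$ random reference vertices from $A_0$. Label each vertex of $A_0$ by the first reference vertex with which its similarity, averaged over these runs, exceeds $3/4$. Label it arbitrarily if there is none.
\item[$iv)$] Label $A_1$ and $A_2$ by votes from $A_0$. Label $B$ twice, by votes from $A_1$ and from $A_2$. Finally, relabel every vertex by a vote from $B$, using the second labeling for vertices of $A_1$ and the first for all others.
\end{itemize}

\noindent{\bf Theorem 3.} {\it Fix $\delta>0$. Whp this procedure uses $\mathcal O(L+N\ln N)$ operations, counting elementary functions at unit cost, and misplaces at most $Ne^{-(1-\delta)I}$ vertices. In particular, if $\liminf I/\ln N>1$, it finds all modules exactly in $\mathcal O(L)$ operations.}

{\it Proof.} The subnetwork has the same $M$ and $\lambda$, and mean degree $d_0\sim d^{1/4}\to\infty$. Theorem 1 holds for its Euler scheme, with the following changes in the proof. Up to $t_0$, replace derivatives by difference quotients and integrals by sums, and replace $\ii f_i$ in $g$ by $(e^{\ii\Delta f_i}-1)/\Delta$. This function of $f_i$ has modulus at most $|f_i|$, its first derivative is $\ii e^{\ii\Delta f_i}$, and its second is bounded by $\Delta$. So the symmetries and all the bounds on $g$ are unchanged. In Lemma 3, $x(t+\Delta)$ multiplies the difference quotient of $w$, and $b$ overshoots $r$ by $\mathcal O(r\Delta)$. After $t_0$, the linearly interpolated phases solve Eq.~(\ref{fg}) with an error $\mathcal O(\Delta)$ in $\|\cdot\|_2$, which the term $C\epsilon$ of Lemma 4 absorbs.

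The time limit in step $ii)$ affects a run with probability $o(1)$. Each similarity measured in step $iii)$ has variance at most $1/n_0\to0$. For large fixed $n$, with probability close to one, the first $n$ reference vertices meet every module and avoid the exceptional set of Theorem 1(b). The two values in Eq.~(\ref{sim}) lie on opposite sides of $3/4$. By Chebyshev's and Markov's inequalities, step $iii)$ is whp correct on all but a fraction $o(1)$ of $A_0$, up to the names of the labels.

Consider a vote from an asymptotically balanced set of $n$ vertices, $o(n)$ of which are mislabeled. Suppose that, given $\sigma$, the labeling is independent of the edges used in the vote. An error at vertex $i$ requires that, for some $\beta\neq\sigma_i$, its correctly labeled neighbors in module $\sigma_i$ do not outnumber its neighbors that are mislabeled or in module $\beta$. As in Eq.~(\ref{chern}), this has probability at most
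\[
M\exp\Big\{\frac nM\big[p(e^{-\vartheta}-1)+q(e^\vartheta-1)\big]+o(np)\Big\}=Me^{-(1-o(1))nI/N}.
\]
Every vote in step $iv)$ has this independence, and $nI/N\to\infty$. So the intermediate labelings have error fraction $o(1)$ whp. The last vote has $n=(1-o(1))N$, and Markov's inequality gives the bound on the errors.

The background term is a single sum over vertices, so an Euler step costs $\mathcal O(|A_0|d_0)$. Steps $ii)$ and $iii)$ cost $\mathcal O(n_0^2|A_0|d_0^2\ln N)=o(N\ln N)$, and the other steps cost $\mathcal O(N+L)$. If $I\ge\ln N$, then $d\ge\ln N$ and $N\ln N=\mathcal O(L)$. $\square$
\medskip

For sparse networks the exponent $I$ is the minimax one~\cite{zz}. Methods without oscillators already attain the threshold. Published costs at logarithmic degree include $o(N^{1+\delta})$ for unknown parameters~\cite{as2}, $N\,{\rm polylog}\,N$ for a spectral method~\cite{yp}, and $\mathcal O(N\ln^2N/\ln\ln N)$ from a suitable initial partition~\cite{wang}. In this regime the procedure above costs $\mathcal O(N\ln N)$, and the BC gauge costs $\mathcal O(N^2\ln N)$. The last logarithmic factor is saved by running the dynamics on a small sample, a device that is not specific to oscillators.

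In summary, a uniform gauge and a saturating response drive random phases to modular synchronization on the {\it ad hoc} network, for any fixed number of modules and any diverging mean degree. The transition takes place at time $\lambda^{-1}\ln N$, and the phase similarity then separates the modules. With two or three modules, the steady state alone identifies every vertex down to the information-theoretic threshold. With four or more, our proof of exact identification uses votes, and we do not know whether the phases alone suffice. The results are asymptotic and assume modules of equal expected size. They make no claim about small networks, such as the 128-vertex benchmark of Ref.~\cite{oh}.

\end{document}
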